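\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{remark}
\newtheorem*{Claim}{Claim}
\newtheorem*{Remark}{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\grade}{grade}

\begin{document}

\title{A short proof that syzygies give noncommutative resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Dao, Iyama, Iyengar, Takahashi, Wemyss and Yoshino enlarges a noncommutative resolution of a noether algebra by adding a syzygy. A short proof is given, by dualising a single projective resolution. It yields a smaller bound on the global dimension. Over a regular ring the resulting bound is linear, rather than exponential, in the number of syzygies added.
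\end{abstract}

\maketitle

Endomorphism rings of finite global dimension underlie Auslander's representation dimension \cite{Auslander}, and they stand in for resolutions of singularities in the work of Van den Bergh \cite{VdB}. Following \cite{DITV}, a finitely generated faithful module $M$ over a noetherian ring $R$ \emph{gives a noncommutative resolution} (NCR) when $\gldim\End_R(M)$ is finite. Dao, Iyama, Iyengar, Takahashi, Wemyss and Yoshino \cite{DIITWY} showed that this property survives the addition of suitable syzygies. This note gives a simpler proof of their theorem, in the following sharper form.

\begin{theorem}
\label{th:main}
Let $M$ and $X\ne0$ be finitely generated modules over a noether algebra $R$. Assume that $M$ is a $d$-torsionfree generator, and that
\[
n:=\gldim\End_R(M)\quad\text{and}\quad m:=\gldim\End_R(X)
\]
are finite. If $0\le c<\min\{d,\grade_RX\}$, then
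\begin{enumerate}
\item $M\oplus\Omega^cX$ is a $c$-torsionfree generator;
\item $\gldim\End_R(M\oplus\Omega^cX)\le n+m+c+1\le 2n+m$.
\end{enumerate}
Hence $M\oplus\Omega^cX$ gives an NCR of $R$.
\end{theorem}

This contains \cite[Theorem~1]{DIITWY}, where the bound is $2n+m+1$. The case $X=0$ is trivial: $\Omega^cX$ is then projective, and adding it to $M$ changes the endomorphism ring only up to Morita equivalence.

Recall that a commutative ring is \emph{equicodimensional} when all its maximal ideals are of equal height.

\begin{corollary}
\label{co:regular}
Let $N\ne0$ be a module of finite length over an equicodimensional regular ring $R$, with $m:=\gldim\End_R(N)$ finite. For integers $c_1,\dots,c_r$ with $0\le c_i<\dim R$, one has
\[
\gldim\End_R(R\oplus\Omega^{c_1}N\oplus\dots\oplus\Omega^{c_r}N)\le \dim R+\sum_{i=1}^r(m+c_i+1).
\]
\end{corollary}

The right-hand side is at most $(r+1)\dim R+rm$, whereas \cite[Corollary~2]{DIITWY} gives $2^r\dim R+(2^r-1)(m+1)$.

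The only earlier proof of the theorem that we know is the one in \cite{DIITWY}, and we keep its starting point. One sets $G=M\oplus\Omega^cX$ and $A=\End_R(G)$, lets $e\in A$ be the projection onto $M$, shows that $A/AeA\cong\End_R(X)$, and appeals to an inequality of Auslander, Platzeck and Todorov \cite{APT}. The main task is to bound the projective dimension of $A/AeA$. In \cite{DIITWY} one constructs a resolution of $\Omega^cX$ by modules in $\add M$. One then shows, using stable homomorphisms and an induction along its kernels, that it stays exact under $\Hom_R(G,-)$ except at the right-hand end.

The observation here is that on the \emph{other side} nothing needs to be constructed. The left module $A/AeA$ is $\Ext^c_R(X,G)$, and the complex that computes this Ext group, once truncated, is a projective resolution of it of length $c$. The ring isomorphism comes from the same identification. Thus neither the auxiliary resolution nor the stable category is needed. The inequality from \cite{APT} is reproved below, so the argument rests only on textbook homological algebra.

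\section*{Proofs}

A \emph{noether algebra} is a ring $R$ that is module-finite over a noetherian centre. Endomorphism rings of finitely generated $R$-modules are then noetherian on both sides, so their left and right global dimensions agree. Unless stated otherwise, modules are left modules. We set $\pd 0=-1$, and $\Ext^i=0$ for $i<0$.

For a finitely generated $R$-module $G$, write $\add G$ for the category of summands of finite direct sums of copies of $G$. Then $G$ is a \emph{generator} if $R\in\add G$. Maps are composed from right to left, so $\Hom_R(-,G)$ is a duality between $\add G$ and the finitely generated projective left $\End_R(G)$-modules.

The number $\grade_RX$ is the infimum of those $i$ with $\Ext_R^i(X,R)\ne0$. Put $(-)^*=\Hom_R(-,R)$. Given a presentation $Q_1\to Q_0\to M\to0$ by finitely generated projectives, set $\Tr M=\Cok(Q_0^*\to Q_1^*)$. One calls $M$ \emph{$d$-torsionfree} if $\Ext^i_R(\Tr M,R)$ vanishes for $1\le i\le d$. Such a module is a $d$-th syzygy, as one sees by extending $Q_0^*\to Q_1^*$ to a projective resolution of $\Tr M$ and dualising; see \cite{AB}.

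\begin{lemma}
\label{le:shift}
Let $X$ and $N$ be finitely generated $R$-modules, and let $j\ge0$. For each $i<\grade_RX$, the connecting maps give an isomorphism of right $\End_R(X)$-modules
\[
\Ext_R^{i-j}(X,N)\cong\Ext^i_R(X,\Omega^jN).
\]
\end{lemma}

\begin{proof}
It suffices to treat $j=1$. Apply $\Hom_R(X,-)$ to $0\to\Omega N\to Q\to N\to0$, with $Q\in\add R$, and note that $\Ext_R^{i-1}(X,Q)=0=\Ext_R^i(X,Q)$.
\end{proof}

The next lemma is not new. Combined with change of rings, it is the inequality \cite[Theorem~5.4]{APT} used in \cite{DIITWY}. The induction is the standard one; compare \cite[Section~4]{Psaroudakis}.

\begin{lemma}
\label{le:idempotent}
Let $e$ be an idempotent in a ring $A$, and let $s\ge0$. If $\pd_AH\le s$ for each $A$-module $H$ with $eH=0$, then $\gldim A\le\gldim(eAe)+s+1$.
\end{lemma}

\begin{proof}
We show by induction on $t\ge-1$ that $\pd_{eAe}(eF)\le t$ implies $\pd_AF\le t+s+1$, for every $A$-module $F$. The case $t=-1$ is the hypothesis. For $t\ge0$, choose a surjection $Q\to eF$ from a projective $eAe$-module, whose kernel $K$ has $\pd_{eAe}K\le t-1$. It induces a map
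\[
\mu\colon Ae\otimes_{eAe}Q\to F
\]
whose source is a projective $A$-module. The exact functor $e(-)$ takes $\mu$ back to $Q\to eF$, so $e\Ker\mu\cong K$ and $e\Cok\mu=0$. By induction $\pd_A\Ker\mu\le t+s$, whence $\pd_A\Img\mu\le t+s+1$. Since also $\pd_A\Cok\mu\le s$, the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $P$ be a resolution of $X$ by finitely generated projectives. Set $Y=\Omega^cX=\Cok(P_{c+1}\to P_c)$ and $G=M\oplus Y$. As $M$ is a $d$-th syzygy and $d>c$, Lemma~\ref{le:shift} gives
\begin{equation}
\label{eq:vanish}
\Ext^i_R(X,M)=0\ \text{ for } i\le c,\qquad \Ext^i_R(X,G)=0\ \text{ for } i<c.
\end{equation}
We examine the complex $\Hom_R(P,W)$ for $W=R$, $M$ and $G$ in turn. In the first two cases the sequence
\begin{equation}
\label{eq:dual}
0\to\Hom_R(P_0,W)\to\Hom_R(P_1,W)\to\dots\to\Hom_R(P_{c+1},W)
\end{equation}
is exact.

For $W=R$, it is a projective resolution of $\Tr Y$. Its dual is $P_{c+1}\to\dots\to P_0$, which is exact at $P_c,\dots,P_1$. So $Y$ is $c$-torsionfree, and (1) follows.

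For $W=M$, it is a projective resolution of length $c+1$ over $\End_R(M)$. If $n\le c$, its first map $\Hom_R(P_0,M)\to\Hom_R(P_1,M)$ splits. By duality $P_1\to P_0$ is then onto, contradicting $X\ne0$. So $c+1\le n$, which is the second inequality in (2).

Now take $W=G$. Set $A=\End_R(G)$ and let $e\in A$ be the projection onto $M$. Then $eAe\cong\End_R(M)$, and $AeA$ consists of the maps that factor through $\add M$.

\begin{Claim}
One has $\pd_A(A/AeA)\le c$, and the rings $A/AeA$ and $\End_R(X)$ are isomorphic.
\end{Claim}

Consider the $(A,\End_R(X))$-bimodule $E=\Ext^c_R(X,G)$. The cocycles of degree $c$ in $\Hom_R(P,G)$ form the module $\Hom_R(Y,G)$. So \eqref{eq:vanish} gives an exact sequence
\[
0\to\Hom_R(P_0,G)\to\dots\to\Hom_R(P_{c-1},G)\to\Hom_R(Y,G)\xrightarrow{\ \pi\ }E\to0,
\]
where $P_{-1}=0$ if $c=0$. Since $Y$ and the $P_i$ lie in $\add G$, this shows that $\pd_AE\le c$. Let $\xi\in E$ be the image under $\pi$ of the inclusion $Y\to G$.

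For $a\in A$ one has $a\xi=\pi(a|_Y)$, so $E=A\xi$. The ideal $AeA$ kills $E$, because $eE=\Ext^c_R(X,M)=0$. Conversely, if $a\xi=0$, then $a|_Y$ factors through $P_{c-1}$, so $a$ factors through $M\oplus P_{c-1}$ and lies in $AeA$. Thus $\xi$ is a basis of $E$ as a left $A/AeA$-module, and $\pd_A(A/AeA)\le c$.

On the other side, Lemma~\ref{le:shift} gives $\End_R(X)\cong\Ext^c_R(X,Y)=E$. This isomorphism sends $1_X$ to $\pm\xi$, since each connecting map takes the class of $P_j\to\Omega^jX$ to that of $P_{j+1}\to\Omega^{j+1}X$, up to sign. Thus $\xi$ is also a basis of $E$ as a right $\End_R(X)$-module. The rule $a\xi=\xi\varphi(a)$ therefore defines a ring isomorphism $\varphi\colon A/AeA\to\End_R(X)$, and the claim is proved.

\medskip

An $A$-module $H$ with $eH=0$ is an $A/AeA$-module. The change of rings inequality \cite[Theorem~4.3.1]{Weibel} and the claim give
\[
\pd_AH\le\pd_{A/AeA}H+\pd_A(A/AeA)\le m+c.
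\]
Lemma~\ref{le:idempotent} now yields $\gldim A\le n+m+c+1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:regular}]
Deleting repeated $c_i$ preserves the Morita class of the endomorphism ring and does not increase the bound. So assume that $c_0:=\dim R>c_1>\dots>c_r$. The hypotheses give $\gldim R=\grade_RN=c_0$, and $R$ is a $c_0$-torsionfree generator. Starting from $R$, add the summands $\Omega^{c_j}N$ in order, applying Theorem~\ref{th:main} with $d=c_{j-1}$ and $c=c_j$. The $j$-th step produces a $c_j$-torsionfree generator, and raises the global dimension by at most $m+c_j+1$.
\end{proof}

\begin{Remark}
The bounds in Theorem~\ref{th:main} can be attained. Let $R$ be a regular local ring of dimension $n\ge1$, with residue field $k$. Take $M=R$, $X=k$ and $c=0$, so that $m=0$. As $\Hom_R(k,R)=0$, the Koszul resolution $K$ of $k$ gives a projective resolution of \emph{right} $A$-modules
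\[
0\to\Hom_R(G,K_n)\to\dots\to\Hom_R(G,K_0)\to\Hom_R(G,k)\to A/AeA\to0.
\]
Its first map does not split, because $K_n\to K_{n-1}$ does not. Hence this module has projective dimension $n+1$, and $\gldim A=n+1$. So the first inequality in (2) is an equality, and for $n=1$ the second is too.

The example also shows that the bound $n$ in the second Claim in the arXiv version of \cite{DIITWY}, which concerns this side, should read $n+1$ when $c=0$. By Theorem~\ref{th:main}, the statement of the theorem there is unaffected.
\end{Remark}

\end{document}
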